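\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools,mathrsfs,array}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\cF{\mathscr{F}}
\def\cO{\mathscr{O}}
\def\cN{\mathscr{N}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\bH{\mathbf{H}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title[Complete curves of K3 surfaces via real multiplication]{Complete curves of polarized K3 surfaces via real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
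Debarre and Macr\`i showed that there are complete curves in the moduli space of polarized K3 surfaces of degree $2e$ when $e\ge 62$ and for twenty-three smaller values of $e$. We give a short proof of their theorem, with no computer calculations and no moduli spaces of sheaves, using Kummer surfaces of abelian surfaces with real multiplication. The same proof lowers the bound to $e\ge 36$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We write $\cF^0_{2e}$ for the quasi-projective coarse moduli space of pairs $(X,L)$, where $X$ is a smooth complex K3 surface and $L$ is a primitive \emph{ample} class with $L^2=2e$. Borcherds, Katzarkov, Pantev, and Shepherd-Barron showed in~\cite{bkps} that there is no complete curve in $\cF^0_2$ but that there is one in $\cF^0_{28}$, which they found by polarizing the Kummer surfaces of a complete family of abelian surfaces. Debarre and Macr\`i then obtained complete curves for all $e\ge 62$ and for twenty-three smaller values, of which those below $36$ are $14$, $18$, $26$, $28$, $29$, $32$, $34$ (\cite[Theorem~1.1]{dm}). The purpose of this note is to give a short proof of the following statement, which contains theirs.

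\begin{theo}\label{main}
Assume that $e\ge 36$ or that
\[
e\in\{14,18,22,24,26,28,29,30,32,33,34\}.
\]
Then $\cF^0_{2e}$ contains a complete curve. In other words, some smooth projective curve carries a smooth nonisotrivial family of polarized K3 surfaces of degree~$2e$.\footnote{The passage from the curve to the family is standard: lift the curve to a finite cover of $\cF^0_{2e}$ defined by level structures, over which there is a family (\cite[Section~6.4]{huy}), and normalize. By Tsen's theorem, the polarization then comes from a line bundle on the total space.}
\end{theo}

The proof in~\cite{dm} keeps a principal polarization on the abelian surfaces and reaches the various degrees by varying its coefficient and those of the sixteen exceptional curves. It relies on an ampleness criterion obtained from a case analysis of $(-2)$-curves, on representations of integers as sums of fifteen squares or triangular numbers, and on five computer searches. The values $e\in\{18,32,36,50,54\}$ are treated separately, with moduli spaces of twisted sheaves and stability conditions in families.

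We also use the Kummer construction of~\cite{bkps}, but we freeze the sixteen coefficients (two choices will be enough) and vary the polarization of the abelian surfaces instead. For this, we take abelian surfaces with real multiplication by a quadratic field, which we allow to depend on $e$. They move in complete families because a Hilbert modular surface is compactified by finitely many points. The degrees of their polarizations are given by norms of quadratic integers, and it is easy to make these norms run through arithmetic progressions. So little is then needed about ampleness that the most elementary bound on Seshadri constants suffices.

The tools themselves are known. Line bundles on Kummer surfaces coming from symmetric line bundles on abelian surfaces are classical (see \cite{bau} and \cite[Section~4.7]{bl}), and Rizov~\cite{riz} already polarized Kummer surfaces, in positive characteristic, by means of Seshadri constants at the $2$-torsion points. The results of~\cite{dm} on hyper-K\"ahler manifolds of higher dimension are not discussed here.

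\section{Polarizations on Kummer surfaces}\label{sec:ample}

Let $A=V/\Lambda$ be an abelian surface. We identify $\Lambda/2\Lambda$ with the $2$-torsion subgroup $A[2]$ by $\lambda\mapsto\lambda/2$. Denote by $\eps\colon\widehat A\to A$ the blow up of $A[2]$, by $E_x\subset \widehat A$ the exceptional curve over $x\in A[2]$, and by $p\colon \widehat A\to\Kum(A)$ the quotient by the involution induced by $-1$. The surface $\Kum(A)$ is a K3 surface. The map $p^*$ is injective on $H^2(\Kum(A),\Z)$, because this group is torsion-free and $p_*p^*=2$.

As usual, we view a class $N\in\NS(A)$ as an integral alternating form on $\Lambda$ which is the imaginary part of a Hermitian form on $V$. The class is ample if and only if the Hermitian form is positive definite, and then $N^2=2\sqrt{\det N}$ (\cite[Chapters~2--4]{bl}). All classes in this note are integral.

The following lemma is the well-known fact that Seshadri constants on abelian varieties are at least $1$ (see~\cite{nak}), pulled back by multiplication by~$2$ (compare~\cite{fg}). Here is a direct argument.

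\begin{lemm}\label{lem:mult}
For every ample class $H$ and every irreducible curve $C$ on~$A$, one has
\[
\sum_{x\in A[2]}\mult_xC\le 4H\cdot C.
\]
\end{lemm}

\begin{proof}
By Riemann--Roch, $H$ is the class of an effective divisor $Z$. Choose a point $y\notin Z$. Being ample, $Z$ meets the curve $\{y-2c\mid c\in C\}$, say at $z=y-2c_0$. The pullback of $Z$ by the map $a\mapsto 2a+z$ has class $4H$. It contains $A[2]$ because $z\in Z$, and it does not contain the point $c_0$ of $C$ because $y\notin Z$. Intersecting it with $C$ gives the inequality.
\end{proof}

A \emph{quadratic refinement} of $N\in\NS(A)$ is a function $q\colon\Lambda/2\Lambda\to\{0,1\}$ such that
\[
q(x+y)\equiv q(x)+q(y)+N(x,y)\pmod 2
\]
for all $x$ and $y$. In particular, $q(0)=0$.

\begin{prop}\label{prop:ample}
Let $N\in\NS(A)$, let $q$ be a quadratic refinement of $N$, and set $m_x\coloneqq 1+q(x)\in\{1,2\}$.
\begin{itemize}
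\item[\textnormal{(a)}] There is a unique class $L\in\NS(\Kum(A))$ such that
\begin{equation}\label{eq:L}
p^*L=\eps^*N-\sum_{x\in A[2]}m_xE_x.
\end{equation}
It is primitive and $2L^2=N^2-\sum_x m_x^2$.
\item[\textnormal{(b)}] If $N$ is a sum of $r$ ample classes, with $r>4\max_x m_x$, then $L$ is ample.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $h$ be the Hermitian form with imaginary part $N$. By the Appell--Humbert theorem (\cite[Section~2.2]{bl}), the quotient of $V\times\C$ by the action
\[
\lambda\cdot(v,t)=\bigl(v+\lambda,\ (-1)^{q(\lambda)}\exp\bigl(\pi h(v+\tfrac{\lambda}{2},\lambda)\bigr)\,t\bigr)
\]
of $\Lambda$ is a line bundle $\cN$ on $A$ with class $N$. The map $(v,t)\mapsto(-v,-t)$ induces an involution of $\cN$ that lifts $-1$. Since
\[
\lambda\cdot(-\tfrac{\lambda}{2},-t)=\bigl(\tfrac{\lambda}{2},(-1)^{1+q(\lambda)}t\bigr),
\]
it acts by $(-1)^{m_x}$ on the fiber at $x\in A[2]$. Near any of its points, the curve $E_x$ has an anti-invariant local equation. The induced involution of $\eps^*\cN(-\sum_xm_xE_x)$ therefore acts trivially on the fibers over the fixed locus $\bigcup_xE_x$, so this line bundle descends to $\Kum(A)$. This defines $L$, which is unique because $p^*$ is injective. It is primitive because $L\cdot p_*E_0=m_0=1$, and squaring~\eqref{eq:L} gives its degree.

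(b) Since $p$ is finite and surjective, it is enough to check the Nakai--Moishezon criterion for $p^*L$. Set $m\coloneqq\max_xm_x$. We have $(p^*L)^2\ge r^2-16m^2>0$ and $p^*L\cdot E_x=m_x>0$. Any other irreducible curve in $\widehat A$ is the strict transform $\widehat C$ of a curve $C\subset A$. Applying Lemma~\ref{lem:mult} to the $r$ summands of $N$ and adding, we get $r\sum_x\mult_xC\le 4N\cdot C$, whence
\[
p^*L\cdot\widehat C=N\cdot C-\sum_{x}m_x\mult_xC\ge\Bigl(1-\frac{4m}{r}\Bigr)N\cdot C>0.\qedhere
\]
\end{proof}

\section{Degrees of polarizations from real multiplication}\label{sec:degrees}

Let $K$ be a real quadratic field, with ring of integers $\cO$ and real embeddings $a\mapsto a_1$ and $a\mapsto a_2$. An element $a$ is \emph{totally positive} if $a_1>0$ and $a_2>0$. We prove the next proposition in Section~\ref{subsec:families} and deduce the theorem from it in Section~\ref{subsec:norms}.

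\begin{prop}\label{prop:curves}
Let $\nu\in\cO$ have norm $d$. There is a complete curve in $\cF^0_{2e}$ in each of the following cases:
\begin{itemize}
\item[\textnormal{(A)}] $\nu$ is a sum of three totally positive elements of $\cO$, and $e=2d-4$;
\item[\textnormal{(B)}] $\nu$ is a sum of nine totally positive elements of $\cO$, its norm $d$ is odd, and $e=\frac12(d-23)$.
\end{itemize}
\end{prop}

\subsection{Kummer surfaces over a Hilbert modular surface}\label{subsec:families}

We recall the standard family of abelian surfaces with real multiplication by $\cO$ (\cite[Chapter~IX]{vdg}). Let $\cO^\vee\subset K$ be the dual of $\cO$ for the trace form, set $\Lambda\coloneqq\cO\oplus\cO^\vee$, and let $\bH$ be the upper half-plane. Each $z=(z_1,z_2)\in\bH^2$ embeds $\Lambda$ as a lattice in $\C^2$ by
\[
(a,b)\longmapsto(a_1z_1+b_1,\ a_2z_2+b_2).
\]
Let $A_z$ be the quotient torus. For $\mu\in\cO$, the integral alternating form
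\[
N_\mu\bigl((a,b),(a',b')\bigr)\coloneqq\Tr_{K/\Q}\bigl(\mu(ab'-a'b)\bigr)
\]
on $\Lambda$ is the imaginary part of the Hermitian form $\sum_{i=1}^2\mu_iv_i\overline{v'_i}/\operatorname{Im}z_i$. Thus $\mu\mapsto N_\mu$ is an additive map $\cO\to\NS(A_z)$ which, for every $z$, takes totally positive elements to ample classes.

We will use the following case of the Baily--Borel theorem (\cite{bb}; see also \cite[Chapter~II]{vdg}): \emph{if $\Gamma\subset\SL_2(K)$ is a subgroup commensurable with $\SL_2(\cO)$, the analytic space $\Gamma\backslash\bH^2$ is the complement of a finite set in a normal projective surface.} A hyperplane section that misses this finite set is a complete curve in $\Gamma\backslash\bH^2$.

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
The form $N_1$ is unimodular and multiplication by $\nu$ has determinant $d^2$ on $\Lambda$. Hence $\det N_\nu=d^2$ and $N_\nu^2=2d$. We choose $N$ and $q$, independently of $z$, as follows.
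\begin{itemize}
\item[(A)] Take $N=2N_\nu$ and $q=0$. Then $N$ is a sum of six ample classes, all $m_x$ are equal to $1$, and $N^2-\sum_xm_x^2=8d-16=4e$.
\item[(B)] Take $N=N_\nu$, a sum of nine ample classes. Since $d$ is odd, $N$ is nondegenerate modulo $2$. In symplectic coordinates on $\Lambda/2\Lambda$, it has the quadratic refinement $q(x)\equiv x_1x_2+x_3x_4+x_3+x_4$, which vanishes at exactly six points. So six of the $m_x$ are equal to~$1$, ten are equal to~$2$, and $N^2-\sum_xm_x^2=2d-46=4e$.
\end{itemize}
In both cases, Proposition~\ref{prop:ample} provides a primitive ample class $L_z$ of degree $2e$ on $\Kum(A_z)$, for every $z\in\bH^2$. These surfaces form a smooth holomorphic family over $\bH^2$, in which the class $L_z$ is constant by~\eqref{eq:L}. We obtain a holomorphic map
\[
\varphi\colon\bH^2\longrightarrow\cF^0_{2e},\qquad z\longmapsto(\Kum(A_z),L_z).
\]

The fibers of $\varphi$ are at most countable. Indeed, mark the family. The period of $\Kum(A_z)$ determines that of $A_z$, which is the line spanned by $(z_1a_1+b_1)\wedge(z_2a_2+b_2)$ in $\bigwedge^2\Hom(\Lambda,\C)$, and this line determines $z$. On the other hand, the periods of isomorphic K3 surfaces lie in one orbit of the countable group of isometries of the K3 lattice.

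Let $\Gamma$ be the group of matrices $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL_2(K)$ which, acting on row vectors, satisfy $\Lambda g=\Lambda$ and induce the identity on $\Lambda/2\Lambda$. It is commensurable with $\SL_2(\cO)$. For $g\in\Gamma$, multiplying the $i$th coordinate of $\C^2$ by $\gamma_iz_i+\delta_i$ gives an isomorphism $A_{gz}\to A_z$ which acts on $\Lambda$ by $\lambda\mapsto\lambda g$. This isomorphism respects the labeling of the $2$-torsion points, and it preserves $N$ because $\det g=1$. By~\eqref{eq:L}, it takes $L_{gz}$ to $L_z$. Hence $\varphi$ factors through $\Gamma\backslash\bH^2$.

Finally, let $T\subset\Gamma\backslash\bH^2$ be an irreducible complete curve. The holomorphic map $T\to\cF^0_{2e}$ is algebraic by Chow's theorem, and it is not constant since its fibers are at most countable. Its image is the required curve.
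\end{proof}

\subsection{Norms in arithmetic progression}\label{subsec:norms}

Let $b$ and $c$ be integers with $c\ge1$ and $b\ge c+2$. The polynomial $t^2-bt+c$ is positive at $0$ and negative at $1$, so its roots are real, positive, and irrational. Let $u_{b,c}$ be one of them. For nonnegative integers $k$ and $l$, the element $k+lu_{b,c}$ of the real quadratic field $\Q(u_{b,c})$ is a sum of $k+l$ totally positive algebraic integers, and its norm is
\[
k^2+klb+l^2c.
\]

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{prop:curves} to the following elements $\nu$ (when $\nu$ is $3$ or $9$, any real quadratic field will do).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ll|l|l}
\text{case}&\nu&&d&e\\ \hline
\text{(A)}&3&&9&14\\
&2+u_{b,1}&(b\ge3)&2b+5&4b+6=18,22,26,\dots\\ \hline
\text{(A)}&2+u_{b,2}&(b\ge4)&2b+6&4b+8=24,28,32,\dots\\ \hline
\text{(B)}&9&&81&29\\
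&8+u_{b,1}&(b\ge3)&8b+65&4b+21=33,37,41,\dots\\ \hline
\text{(B)}&5+4u_{3,1}&&101&39\\
&7+2u_{4,1}&&109&43\\
&6+3u_{4,1}&&117&47\\
&8+u_{b,5}&(b\ge7)&8b+69&4b+23=51,55,59,\dots
\end{array}
\]
The four blocks give all integers congruent to $2$, $0$, $1$, $3$ modulo $4$, from $14$, $24$, $29$, $39$ on, respectively. These are exactly the values of $e$ in the theorem.
\end{proof}

\begin{rema}
For $\nu=3$ and $\nu=9$, real multiplication plays no role in the definition of $L_z$, and one recovers the classes of degrees $28$ and $58$ of \cite[Section~3]{dm}. The polarizations constructed in that section exist on the Kummer surface of every principally polarized abelian surface, whereas ours, for irrational $\nu$, live on Kummer surfaces of Picard number at least $18$. Giving up this generality, which the theorem does not require, is what makes the arithmetic short.
\end{rema}

\end{document}
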